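\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\LD}{\mathcal{L}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[An algebraic proof of the nonholonomic Moser theorem]
{An algebraic proof of the\\ nonholonomic Moser theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Khesin and Lee that, on a closed
connected manifold, any two volume forms of the same total volume are related
by a flow tangent to a prescribed bracket-generating distribution. The proof
adds to Moser's classical argument only two identities for Lie derivatives.

On a manifold with boundary the same method always gives a flow which is smooth
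in the interior. Under a transversality condition it gives a flow which is
smooth up to the boundary, and an example shows that the
$(\epsilon,\delta)$-property of the domain does not suffice for this.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Moser \cite{Moser}, two volume forms on a closed connected
manifold are isotopic as soon as their integrals agree. Khesin and Lee
\cite{KL} discovered that the isotopy can be made to obey a nonholonomic
constraint: its velocity can be chosen in any given bracket-generating
distribution. In this paper we show that their theorem follows from Moser's
argument by a few lines of algebra.

Here a distribution $\tau\subset TM$ is {\it bracket-generating} if every
tangent space of $M$ is spanned by the values of {\it horizontal} vector
fields, i.e.\ local sections of $\tau$, and of their iterated brackets.

The earlier proofs known to us follow one of two routes. Khesin and Lee solve a
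Poisson equation for the sub-Laplacian. For this they need H\"ormander's
hypoellipticity theorem, the closedness of the range of the sub-Laplacian, and
the Chow--Rashevsky theorem. The recent notes \cite[\S8.2]{El} also use this
equation. Agrachev and Caponigro \cite{AC} proved that every diffeomorphism
isotopic to the identity is a composition of horizontal flows, which together
with Moser's theorem gives the result again. Their proof combines the orbit
theorem, fragmentation of diffeomorphisms, and a nonlinear local inversion.
Arguill\`ere and Tr\'elat \cite[\S5.3]{AT} treat both routes in Sobolev classes.

We use none of these tools. Our observation is that the vector fields whose
divergence can always be reproduced by a horizontal field form a Lie algebra,
so that all vector fields have this property (Lemma~\ref{lem:key}). The
horizontal field is then obtained from Moser's field by differentiation alone.

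This mechanism has precedents. On stratified groups it is well known that each
coordinate derivative has the form $\sum X_kD_k$, with $X_k$ horizontal and
$D_k$ differential operators, see \cite{FS}. Wang and Yung
\cite[Propositions 4.2 and 4.3]{WY} use this to write a Schwartz function of
integral zero as a horizontal divergence, and this is the closest argument we
know. Related ideas appear in Rumin's complex \cite{Ru} and in Gromov's
algebraic solution of underdetermined linear equations \cite[\S2.3.8]{Gr}.
Lemma~\ref{lem:key} is a version for arbitrary bracket-generating
distributions. We are not aware of its earlier use for the Moser theorem.

Section~\ref{sec:closed} contains the entire proof for closed manifolds.
Section~\ref{sec:boundary} concerns manifolds with boundary, for which
\cite{KL} states the theorem under an $(\epsilon,\delta)$-condition. That
statement turns out to be false if the vector field is understood to be smooth,
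or even $C^1$, up to the boundary. We give a counterexample and prove two
substitutes, one of which needs no condition on the boundary.

\section{Moser's theorem along a distribution}\label{sec:closed}

\subsection{The statement}

Throughout, $M$ is a compact connected $n$-manifold, and all objects are
$C^\infty$ unless stated otherwise.

\begin{thm}\label{thm:main}\cite[Theorem 2.1]{KL}
Suppose that $M$ has no boundary and carries a bracket-generating distribution
$\tau$. If volume forms $\mu_0$ and $\mu_1$ satisfy $\int_M\mu_0=\int_M\mu_1$,
then there is a time-dependent horizontal vector field $V_t$, $t\in[0,1]$,
whose flow $\phi_t$ satisfies $\phi_1^*\mu_1=\mu_0$.
\end{thm}

The case $\tau=TM$ is the classical theorem. As in that case, we rely on the
following elementary part of de Rham's theorem \cite[Theorem 17.30]{Lee}:
{\it on a connected oriented $n$-manifold without boundary, a compactly
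supported $n$-form with zero integral has a compactly supported primitive.}

We also use two identities, valid for vector fields $Z,W$, a function $f$, and
an $n$-form $\omega$:
\begin{align}
\LD_{fZ}\,\omega&=\LD_Z(f\omega),\label{eq:mult}\\
\LD_{[Z,W]}\,\omega&=\LD_Z(\LD_W\omega)-\LD_W(\LD_Z\omega).\label{eq:bracket}
\end{align}
The second holds for all forms. In the first, both sides equal
$d(f\,i_Z\omega)$ by Cartan's formula, because $n$-forms are closed.

\subsection{Proof}\label{sec:proof}

Steps 1) and 3) below are Moser's argument. The distribution enters in step 2).

\medskip

1) The form $\mu_0-\mu_1$ has zero integral, so it equals $d\alpha$ for some
$(n-1)$-form $\alpha$. Define a vector field $Z$ by $i_Z\mu_0=\alpha$. Then
\[
\LD_Z\mu_0=\mu_0-\mu_1 .
\]

2) The next lemma, with $\mu=\omega=\mu_0$, replaces $Z$ by a horizontal field
$V$ such that $\LD_V\mu_0=\mu_0-\mu_1$.

\begin{lem}\label{lem:key}
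Fix a volume form $\mu$. For every vector field $Z$ and every $n$-form $\omega$
there is a horizontal field $V$ with $\LD_V\mu=\LD_Z\omega$.
\end{lem}

\begin{proof}
Call $Z$ {\it good} if such a $V$ exists for every $\omega$. A horizontal $Z$
is good: by \eqref{eq:mult} one can take $V=(\omega/\mu)Z$. If $Z$ and $W$ are
good, then so is $Z+W$ by linearity, so is $fZ$ by \eqref{eq:mult}, and so is
$[Z,W]$ by \eqref{eq:bracket}. Hence all iterated brackets of horizontal fields
are good. They contain a frame near each point of $M$, so by a finite partition
of unity every vector field is a sum of such brackets multiplied by functions.
Thus every vector field is good.
\end{proof}

3) The forms $\mu_0$ and $\mu_1$ have the same sign, since $M$ is connected and
their integrals agree. So $\mu_t=(1-t)\mu_0+t\mu_1$ is a volume form for
$t\in[0,1]$. The field
\[
V_t:=(\mu_0/\mu_t)\,V
\]
is horizontal, and $\LD_{V_t}\mu_t=\LD_V\mu_0=\mu_0-\mu_1$ by \eqref{eq:mult}.
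Its flow $\phi_t$ exists by compactness, and
\begin{equation}\label{eq:moser}
\frac{d}{dt}\,\phi_t^*\mu_t=\phi_t^*\big(\LD_{V_t}\mu_t+\partial_t\mu_t\big)=0 .
\end{equation}
Therefore $\phi_1^*\mu_1=\mu_0$, and Theorem~\ref{thm:main} is proved. \qed

\begin{rem}\label{rem:local}
a) The construction is explicit. For instance, if $X,Y$ are horizontal and
$Z=aX+bY+c[X,Y]$, then the field
\[
V=\big(a+\di_\mu(cY)\big)X+\big(b-\di_\mu(cX)\big)Y
\]
has the same divergence as $Z$. In general $V$ is not a horizontal gradient.
So we do not recover the nonholonomic Hodge decomposition of \cite{KL}, which
is a separate result.

b) The construction is local, and Lemma~\ref{lem:key} holds with the same proof
if $M$ has a boundary. The forms $f\omega$, $\LD_Z\omega$ and $\LD_W\omega$ are
supported in $\supp\omega$, so the requirement $\supp V\subset\supp\omega$ can
be added to the definition of a good field. It follows that {\it if an
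$(n-1)$-form $\alpha$ has compact support in an open set $U$, then
$d\alpha=\LD_V\mu$ for a horizontal field $V$ with compact support in $U$.}
Indeed, write $\alpha=i_Z\mu$ and take $\omega=\chi\mu$, where
$\chi\in C_c^\infty(U)$ equals $1$ on $\supp\alpha$.
\end{rem}

\section{Manifolds with boundary}\label{sec:boundary}

\subsection{What remains true}

Now let $M$ have a nonempty boundary, and denote its interior by $M^\circ$. We
look for a horizontal flow which also preserves $\partial M$. The difficulty
comes from the {\it characteristic} points of $\partial M$, at which $\tau$ is
tangent to the boundary. For the related question of generating all
diffeomorphisms of such a manifold see \cite{GrS}.

\begin{thm}\label{thm:boundary}
Let $\tau$ be bracket-generating on $M$, and let volume forms $\mu_0,\mu_1$
satisfy $\int_M\mu_0=\int_M\mu_1$.

a) There is a horizontal field $V_t$, smooth on $[0,1]\times M^\circ$ and equal
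to zero on $\partial M$, whose flow $\phi_t$ consists of homeomorphisms of $M$.
They fix $\partial M$ pointwise, restrict to diffeomorphisms of $M^\circ$, and
satisfy $\phi_1^*\mu_1=\mu_0$ on $M^\circ$.

b) Suppose that at each point of $\partial M$ some horizontal field, or some
bracket of two horizontal fields, is transverse to $\partial M$. Then there is
a horizontal field $V_t$, smooth on $[0,1]\times M$ and tangent to
$\partial M$, whose flow satisfies $\phi_1^*\mu_1=\mu_0$.
\end{thm}

In a) we claim no continuity of $V_t$ at $\partial M$. Part b) covers all
boundaries without characteristic points. It also covers arbitrary boundaries
when $\tau+[\tau,\tau]=TM$, e.g.\ for contact distributions.

In \cite[Theorem 2.12]{KL} the conclusion of b) is stated under a different
hypothesis, namely that $M^\circ$ is an $(\epsilon,\delta)$-domain of positive
diameter for the Carnot--Carath\'eodory distance. The regularity of $V_t$ at
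the boundary is not specified there. Part a) shows that this hypothesis is not
needed for smoothness in the interior. For smoothness up to the boundary it is
not enough:

\begin{prop}\label{prop:example}
There are a bracket-generating distribution on $\Real^3$, a smooth compact
domain $M\subset\Real^3$ whose interior is an $(\epsilon,\delta)$-domain, and
volume forms $\mu_0,\mu_1$ on $M$ of equal total volume, with the following
property. No flow of horizontal fields $V_t$, tangent to $\partial M$ and of
class $C^1$ on $M$, satisfies $\phi_1^*\mu_1=\mu_0$.
\end{prop}

\subsection{Proofs}

Put $\mu=\mu_0$. Both parts of Theorem~\ref{thm:boundary} start from a standard
collar argument, cf.\ Banyaga \cite{Ba}.

\begin{lem}\label{lem:collar}
Let $Z$ be a vector field pointing inward along $\partial M$. Then
$\mu_0-\mu_1=\LD_Z\eta+d\beta$, where the $n$-form $\eta$ vanishes at every
point of $\partial M$, and $\beta$ has compact support in $M^\circ$.
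\end{lem}

\begin{proof}
The flow of $Z$ gives a collar $\partial M\times[0,r_0)$ with coordinates
$(y,r)$ in which $Z=\partial_r$. There $\mu_0-\mu_1=g(y,r)\,dr\wedge\sigma$,
where $\sigma$ is a volume form on $\partial M$. Set
\[
\eta=\chi(r)\Big(\int_0^r g(y,s)\,ds\Big)\,dr\wedge\sigma ,
\]
with a cutoff $\chi$ equal to $1$ near $0$. The form $\mu_0-\mu_1-\LD_Z\eta$
vanishes near $\partial M$, and its integral is zero by the Stokes formula.
Hence it has a compactly supported primitive on $M^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary} b)]
The hypothesis, a partition of unity, and the identity $f[X,Y]=[X,fY]-(Xf)Y$
give an inward field $Z=X_0+\sum_{j\ge1}[X_j,Y_j]$ with all $X_j,Y_j$
horizontal. Take $\eta$, $\beta$ and $r$ from Lemma~\ref{lem:collar}. By
\eqref{eq:mult} and \eqref{eq:bracket} we have $\LD_Z\eta=\LD_W\mu$ for the
horizontal field
\[
W=\frac{\eta}{\mu}\,X_0+\sum_{j\ge1}\Big(\frac{\LD_{Y_j}\eta}{\mu}\,X_j
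-\frac{\LD_{X_j}\eta}{\mu}\,Y_j\Big).
\]
In the collar $\eta=rh\mu$ with $h$ smooth. So on $\partial M$ we have
\[
W=h\sum_{j\ge1}\big((Y_jr)X_j-(X_jr)Y_j\big).
\]
Thus $Wr=0$ there, i.e.\ $W$ is tangent to $\partial M$. By
Remark~\ref{rem:local}~b), $d\beta=\LD_{W'}\mu$ for a horizontal $W'$ supported
in $M^\circ$. Now apply step 3) of Section~\ref{sec:proof} to $V=W+W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary} a)]
To keep trajectories away from the boundary, we move the mass inside disjoint
compact pieces, in the spirit of Greene and Shiohama \cite{GS}.

1) Embed $M$ in some $\Real^N$, and let $\rho$ be the Euclidean distance to
$\partial M$. Lemma~\ref{lem:collar} gives $\mu_0-\mu_1=d\alpha$ with
$\alpha=i_Z\eta+\beta$. This form vanishes at the points of $\partial M$, so
$|\alpha|\le C\rho$.

Take a Whitney partition of unity $\{\chi_k\}$ on $\Real^N\setminus\partial M$
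\cite[Ch.~VI, \S1]{St}. Its functions are compactly supported in open cubes
$Q_k$, which form a locally finite cover of this set. On $Q_k$ one has
$\operatorname{diam}Q_k\le C\rho$ and $|d\chi_k|\le C/\rho$, and each cube meets
a uniformly bounded number of others. Hence the indices can be split into
finitely many classes $I_1,\dots,I_m$ so that the cubes within a class are
disjoint. On $M^\circ$ put $\alpha_j=\sum_{k\in I_j}\chi_k\alpha$. Then
$\sum_j d\alpha_j=\mu_0-\mu_1$, and each $d\alpha_j/\mu$ is bounded, because
$|d\chi_k|\,|\alpha|\le C^2$.

Apply Remark~\ref{rem:local}~b) to each $\chi_k\alpha$ and sum over $k\in I_j$.
This gives a horizontal field $W_j$ on $M^\circ$ with $\LD_{W_j}\mu=d\alpha_j$.
It is a locally finite sum of fields compactly supported in the disjoint sets
$Q_k\cap M$, $k\in I_j$.

2) Divide $[0,1]$ into $\ell$ equal intervals, and each of these into $m$
stages. Let $\theta_j(t)$ be a smooth function which starts at $0$, increases by
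$1/\ell$ during the $j$-th stage of every interval, and is constant otherwise.
Then $\theta_j(1)=1$ and $|\theta_j(t)-t|\le1/\ell$. The path
\[
\nu_t=\mu_0-\sum_j\theta_j(t)\,d\alpha_j
\]
joins $\mu_0$ to $\mu_1$ and stays uniformly $O(1/\ell)$-close to
$(1-t)\mu_0+t\mu_1$. So for large $\ell$ it consists of volume forms on
$M^\circ$. By \eqref{eq:mult}, the horizontal field
\[
V_t=(\mu/\nu_t)\sum_j\theta_j'(t)\,W_j
\]
satisfies $\LD_{V_t}\nu_t+\partial_t\nu_t=0$.

3) During each stage only one $W_j$ is present. Hence the flow exists on
$M^\circ$, and $\phi_1^*\mu_1=\mu_0$ as in \eqref{eq:moser}. During a stage,
every point either stays fixed or remains in a single cube. There are finitely
many stages, so $|\phi_t^{\pm1}(x)-x|\le C'\rho(x)$. Thus $\phi_t$ extends by
the identity on $\partial M$ to a homeomorphism of $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
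1) In $\Real^3$ put $q=x^2+y^2$, and let $\tau$ be spanned by
\[
X=\partial_x+yq\,\partial_z,\qquad Y=\partial_y-xq\,\partial_z .
\]
It is bracket-generating, since $[X,[X,[X,Y]]]=-8\,\partial_z$. Let
\[
M=\{F\le1\},\qquad F=z^2+q^2+x^4 .
\]
This is a smooth compact convex domain. As $x\,XF+y\,YF=4(q^2+x^4)$, its only
characteristic points are the poles $(0,0,\pm1)$.

For these fields $X,Y$, Monti and Morbidelli \cite[main theorem, $m=1$]{MM}
proved the following: {\it a smooth bounded domain is an
$(\epsilon,\delta)$-domain for the Carnot--Carath\'eodory distance if, near each
characteristic point, its boundary is a graph $z=f(x,y)$ with
$|D^kf|\le C|(x,y)|^{4-k}$ for $k=1,2,3$.} Our functions
$f=\pm\sqrt{1-q^2-x^4}$ satisfy these bounds near the origin.

2) Let $V=aX+bY$ be of class $C^1$ on $M$ and tangent to $\partial M$, so that
$a\,XF+b\,YF=0$ on $\partial M$. Use $w=(x,y)$ as coordinates on $\partial M$
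near the pole $p=(0,0,1)$. There $z=1+O(|w|^4)$, so up to $O(|w|^7)$ the
functions $XF$ and $YF$ equal the cubics
\[
P=4x^3+(4x+2y)\,q,\qquad Q=(4y-2x)\,q .
\]
Let $A,B$ be the first-order Taylor polynomials of $a|_{\partial M}$ and
$b|_{\partial M}$ at $w=0$. The polynomial $AP+BQ$ has degree at most $4$ and
is $o(|w|^4)$, so it is zero. Therefore $q$ divides $x^3A$. Since $q$ is
irreducible over $\Real$ and $\deg A\le1$, we get $A=0$, and then $B=0$.

3) It follows that $V(p)=0$. The fields $X,Y$ preserve
$\mu_0=dx\wedge dy\wedge dz$ and are tangent to $\partial M$ at $p$, so also
\[
\di_{\mu_0}V(p)=(Xa+Yb)(p)=0 .
\]
By Liouville's formula, any flow of such fields fixes $p$ and has Jacobian $1$
there. It therefore cannot pull back $\mu_1=(1+z/2)\,\mu_0$ to $\mu_0$. Yet
these two forms have the same total volume, because $M$ is symmetric under
$z\mapsto-z$.
\end{proof}

\end{document}
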